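\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remarks}[defn]{Remarks}

\newcommand{\capa}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\En}{\mathcal{E}}

\begin{document}

\title{Conformal dimension and recurrence of local limits\\ in hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study random walks on the local weak limits of finite subgraphs of a hyperbolic group. Let $Q$ be the conformal dimension of the boundary of the group. We prove that some limit is almost surely transient if $Q>2$, and that all limits are almost surely recurrent if $Q<2$. More generally, $Q$ is the critical exponent for the $p$-parabolicity of local limits. When the conformal dimension is attained we also settle the case $p=Q>1$, where all limits are parabolic if and only if $Q\ge2$. The construction of transient limits applies to every hyperbolic group with $Q>2$ and needs no Poincar\'e inequality on the boundary.
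\end{abstract}

\section{Introduction}

A large finite graph, seen from a uniformly chosen vertex, can look very different from the space that contains it. The $3$-regular tree is transient, yet every local limit of its finite subtrees is recurrent. Benjamini and Schramm \cite{BS} proved recurrence for all local limits of finite planar graphs of bounded degree, and so in particular for subgraphs of regular tilings of the hyperbolic plane. Benjamini \cite{Ben} recently showed that recurrence persists in hyperbolic three-space, although it fails in $\mathbb Z^3$. This leaves the problem of deciding which negatively curved spaces force their local limits to be recurrent.

This paper identifies the threshold for hyperbolic groups: it occurs when the conformal dimension of the boundary equals two. Recurrence is the case $p=2$ of $p$-parabolicity, and we show that for every $p>1$ the threshold occurs at conformal dimension $p$. The one case we do not decide is that of a conformal dimension which equals $p$ and is not attained.

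The parabolic half follows by adapting the argument of \cite{Ben}. Our main contribution is the converse. A lower bound on the conformal dimension provides large families of paths, but these paths may be disjoint from each other and may pass through narrow bottlenecks. We turn them into finite graphs in which a positive proportion of the vertices can send a current arbitrarily far at bounded cost.

Section~\ref{sec:model} sets up the model. Sections~\ref{sec:par} and~\ref{sec:trans} state the results on the two sides of the threshold, and Section~\ref{sec:explicit} treats the critical exponent and some examples. Earlier work is discussed in Section~\ref{sec:lit}, and all the proofs are in Section~\ref{sec:proofs}.

\section{Model Description}\label{sec:model}

Let $X$ be a connected graph of bounded degree. Subgraphs need not be induced, and $|F|$ is the number of vertices of $F$.

\begin{defn}
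A random rooted graph $(G,o)$ is a \emph{local limit in $X$} if there are finite connected subgraphs $F_n\subset X$ such that, for every $R$, the ball of radius $R$ in $F_n$ around a uniformly chosen vertex converges in law to the ball of radius $R$ in $G$ around $o$.
\end{defn}

Throughout, $1<p<\infty$ and $p'=p/(p-1)$. For a graph $G$, a vertex $o$ and an integer $N\ge1$, let
$$
\En_G(f)=\sum_{uv\in E(G)}|f(u)-f(v)|^p,\qquad
\capa_N(G,o)=\inf\{\En_G(f): f(o)=1,\ |\supp f|\le N\}.
$$
The infimum may be restricted to $0\le f\le1$. A connected graph is \emph{$p$-parabolic} if $\capa_N(G,o)\to0$ as $N\to\infty$ for some, equivalently every, vertex $o$. A graph is $2$-parabolic exactly when its simple random walk is recurrent.

A compact metric space $(Z,d)$ is \emph{Ahlfors $D$-regular} if it carries a measure giving mass comparable to $r^D$ to each ball of radius $r\le\operatorname{diam}Z$. Its (Ahlfors regular) \emph{conformal dimension} $Q$ is the infimum of those $D$ for which some metric quasisymmetrically equivalent to $d$ is Ahlfors $D$-regular. We say that $Q$ is \emph{attained} if the infimum is a minimum. See \cite{MT} for background.

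\begin{defn}
Let $(Z,d)$ be compact and Ahlfors $D$-regular, with $0<\operatorname{diam}Z<1$. For $n\ge0$, put $r_n=2^{-n}$ and let $V_n$ be a maximal $r_n$-separated subset of $Z$. The \emph{hyperbolic filling} of $(Z,d)$ is the following graph on the disjoint union of the $V_n$. Each $v\in V_n$ with $n\ge1$ is joined to one chosen \emph{parent} in $V_{n-1}$ at distance less than $r_{n-1}$. Distinct $u,v\in V_n$ are joined by a \emph{horizontal} edge if $d(u,v)\le5r_n$.
\end{defn}

From now on we assume that $X$ is quasi-isometric to the filling of such a space, and $Q$ denotes the conformal dimension of that space. This covers the Cayley graphs of all non-elementary hyperbolic groups, with $Z$ the Gromov boundary. Quasisymmetrically equivalent Ahlfors regular metrics have quasi-isometric fillings, so we may use any one of them. Both facts are standard; see \cite{BoSc,BP,MT}.

\section{Parabolic Behavior}\label{sec:par}

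Above the conformal dimension, no choice of finite subgraphs produces positive capacity.

\begin{theorem}\label{thm:par}
Suppose that $p>Q$, or that $p=Q\ge2$ and $Q$ is attained. Then every local limit in $X$ is almost surely $p$-parabolic.
\end{theorem}

\begin{remarks}\
\begin{enumerate}[leftmargin=*]
\item Hyperbolic three-space has $Q=2$, attained by the round sphere, so the case $p=2$ contains the recurrence theorem of \cite{Ben}.
\item The uniform choice of the root is essential. A non-elementary hyperbolic group is itself not $p$-parabolic for any $p$.
\end{enumerate}
\end{remarks}

\section{Transient Behavior}\label{sec:trans}

Our main result shows that the exponent in Theorem~\ref{thm:par} is always sharp.

\begin{theorem}\label{thm:trans}
If $1<p<Q$, then there is a local limit in $X$ that is almost surely not $p$-parabolic. In particular, if $Q>2$, then some local limit in $X$ is almost surely transient.
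\end{theorem}

\begin{remarks}\
\begin{enumerate}[leftmargin=*]
\item Together, the two theorems describe the conformal dimension in terms of finite graphs:
$$
\max\{Q,1\}=\inf\{p>1:\text{every local limit in $X$ is almost surely $p$-parabolic}\}.
$$
\item Theorem~\ref{thm:trans} does not require that $Q$ be attained, or that $Z$ be connected or self-similar.
\item Balls in $X$ need not conduct well; in a free product they are full of cut vertices. The subgraphs we construct resolve each part of $Z$ to a depth that depends on how much current passes through it.
\end{enumerate}
\end{remarks}

\section{Explicit Characterizations}\label{sec:explicit}

\subsection{The critical exponent}

The condition $Q\ge2$ in Theorem~\ref{thm:par} cannot be removed.

\begin{prop}\label{prop:crit}
Let $X$ be a Cayley graph of a hyperbolic group whose conformal dimension $Q\in(1,2)$ is attained. Then some local limit in $X$ is almost surely not $Q$-parabolic.
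\end{prop}

Combining the three results gives the following classification.

\begin{cor}\label{cor:all}
Let $X$ be a Cayley graph of a non-elementary hyperbolic group whose conformal dimension is attained. Then all local limits in $X$ are almost surely $p$-parabolic if and only if $p>Q$ or $p=Q\ge2$. In particular, they are all almost surely recurrent if and only if $Q\le2$.
\end{cor}

\subsection{Examples}

A cocompact lattice acting on $n$-dimensional real, complex, quaternionic or octonionic hyperbolic space has $Q=k(n+1)-2$, with $k=1,2,4,8$ respectively, and $Q$ is attained \cite{Pansu}. Hence the real hyperbolic plane and three-space are the only rank one symmetric spaces of noncompact type that force recurrence.

Consider next the Fuchsian building whose chambers are right-angled $m$-gons, $m\ge5$, with $k\ge3$ chambers at each edge. Here $Q=1+\log(k-1)/\operatorname{arccosh}((m-2)/2)$, and $Q$ is attained \cite{Bourdon}. By Corollary~\ref{cor:all}, all local limits in a cocompact lattice of this building are recurrent if and only if $k\le m-2$. All these buildings have the Menger curve as boundary, so the topology of the boundary does not decide the matter.

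Finally, in random groups of sufficiently small fixed positive density, $Q$ tends to infinity with the length of the relators \cite{Mackay}. By Theorem~\ref{thm:trans}, these groups have transient local limits with probability tending to one.

\section{Related Literature}\label{sec:lit}

The recurrence theorem of \cite{BS} was extended to planar limits whose root degree has an exponential tail in \cite{GN}. Benjamini and Curien \cite{BC} proved $d$-parabolicity for limits of suitably controlled sphere packings in $\mathbb R^d$, and Lee \cite{Lee} treated graphs quasi-packed in Ahlfors regular spaces. These results give sufficient conditions for parabolicity. In the other direction, a particular transient unimodular hyperbolic graph was built by Pete and Ray \cite{PR}.

The work closest to ours is \cite{Ben}, which proves recurrence for graphs quasi-isometric to hyperbolic three-space. Our proof of Theorem~\ref{thm:par} uses its radial test function, its mass transport count and its truncation. A spectral criterion for recurrence is the subject of \cite{Spec}. We have not compared its hypotheses with ours, and it may overlap with the case $p=2>Q$ of Theorem~\ref{thm:par}. Conformal dimension has also been related to finite subgraphs through the Poincar\'e profiles of Hume, Mackay and Tessera \cite{HMT}. These measure the cost of separating a subgraph into two large parts, whereas transience of a local limit requires control at all scales around a typical vertex. To our knowledge, Theorem~\ref{thm:trans} and the classification in Corollary~\ref{cor:all} are new.

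The main external input to Theorem~\ref{thm:trans} is the description of $Q$ by combinatorial modulus, due to Carrasco Piaggio \cite{Car} and to Keith and Kleiner; see also \cite{Mur}. Lemma~\ref{lem:forks} is a variant of the counting lemma of \cite{BS}, which was extended to doubling spaces in \cite{Gill}. We prove it by the charging argument used for well-separated pair decompositions \cite{HM}. Spreading a current along a connected set in a hyperbolic filling is an idea that appears in \cite{BoSa}, and our choice of a good generation is a simple form of the Pliss lemma from dynamics. Proposition~\ref{prop:crit} relies on \cite{BK,HK}.

\section{Proofs of the main results}\label{sec:proofs}

For a vertex $v\in V_n$ of a filling, write $|v|=n$ for its level, $r_v=r_n$, and $\pi_iv$ for its ancestor at level $i\le n$. A vertex counts as its own ancestor and descendant. The symbols $d$ and $B(\cdot,\cdot)$ refer to the metric of $Z$, and $\dist$ to graph distance. The definitions give the following facts.
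\begin{enumerate}[label=(F\arabic*)]
\item We have $d(v,\pi_iv)<2r_i$. The level $i$ ancestors of two horizontal neighbors are equal or adjacent.
\item For $R\ge1$, a ball of radius $Rr_n$ contains at most $CR^D$ points of $V_n$. In particular, the filling has bounded degree.
\end{enumerate}

\subsection{Reduction to finite graphs}

We will verify one of two properties of $X$.
\begin{enumerate}
\item[(P)] For every $\epsilon>0$ there is $N$ such that $\sum_{o\in F}\capa_N(F,o)\le\epsilon|F|$ for every finite subgraph $F$.
\item[(T)] There are $c,C>0$ such that, for every $N$, there are a nonempty finite subgraph $F$ and a set $O$ of its vertices satisfying
$$
\capa_N(F,o)\ge c\quad\text{for all }o\in O,\qquad \sum_{v\in F}\dist_F(v,O)\le C|F|.
$$
\end{enumerate}

\begin{lemma}\label{lem:reduce}
Both properties are invariant under quasi-isometries of connected graphs of bounded degree. Under {\rm(P)}, every local limit is almost surely $p$-parabolic. Under {\rm(T)}, some local limit is almost surely not $p$-parabolic.
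\end{lemma}

\begin{proof}
Let $\phi:X\to X'$ be a quasi-isometry and $F\subset X$ a finite subgraph. Let $F'$ consist of the images of the vertices of $F$, together with a geodesic from $\phi(u)$ to $\phi(v)$ for each edge $uv$ of $F$. The fibers of $\phi$ have bounded size, the geodesics have bounded length, and each edge of $X'$ lies on boundedly many of them. Hence $|F'|$ is comparable to $|F|$, and pulling back test functions gives
$$\capa_{CN}(F,o)\le C\capa_N(F',\phi(o)).$$
Also $\sum_{v\in F'}\dist_{F'}(v,\phi(O))\le C\sum_{v\in F}(1+\dist_F(v,O))$. So (P) passes from $X'$ to $X$, and (T) passes from $X$ to $X'$.

Restricting a test function to the component of $o$ in its support does not increase its energy. Thus $\capa_N(G,o)$ depends only on the ball of radius $N$ around $o$, and it is at most the degree of $o$. Under (P), every local limit therefore satisfies $E[\capa_N(G,o)]\to0$, and so is almost surely parabolic.

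Under (T), some connected component $F_N$ of $F$ satisfies the same two inequalities. By compactness, a subsequence of the $F_N$ has a local limit $(G,o)$. Consider the local event that some vertex within distance $R$ of the root has $\capa_M\ge c$. By Markov's inequality it has probability at least $1-C/R$ in $F_N$ whenever $N\ge M$, and hence also in $G$. Let $M\to\infty$, using that balls are finite, and then let $R\to\infty$.
\end{proof}

\subsection{Parabolic Behavior}

\begin{proof}[Proof of Theorem~\ref{thm:par}]
Choose an Ahlfors $D$-regular metric with $D<p$ or $D=p\ge2$. We verify (P) in its filling. Let $w_h=1$ if $D<p$ and $w_h=h+1$ if $D=p$. For $0\le h<H$, set
$$
a_h=\frac{w_h^{-1/(p-1)}}{W_H},\qquad\text{where }W_H=\sum_{h<H}w_h^{-1/(p-1)}.
$$
In both cases $W_H\to\infty$. Let $g:[1,\infty)\to[0,1]$ start at $g(1)=1$, decrease linearly by $a_h$ on $[2^h,2^{h+1}]$, and vanish beyond $2^H$. For vertices $o,v$ of a finite subgraph $F$, define
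$$
T_o(v)=\max\{1,\ d(o,v)/r_o,\ r_v/r_o\},\qquad f_o(v)=g(T_o(v)).
$$
The number of pairs $(o,v)$ in $F$ with $r_v=2^ir_o$ and $T_o(v)<2^{h+1}$ is zero for $i>h$, and is at most
\begin{equation}\label{eq:pairs}
C|F|\,2^{(h-\max\{i,0\})D}
\end{equation}
for $i\le h$. This follows from (F2), by counting the choices of $v$ given $o$ when $i\ge0$, and the choices of $o$ given $v$ when $i<0$.

Charge each edge to an endpoint $v$ that minimizes $T_o$. If $r_v=2^ir_o$ and $2^h\le T_o(v)<2^{h+1}$, then $T_o$ changes by at most $5\cdot2^i$ across the edge. The slopes of $g$ decrease in absolute value, so $f_o$ changes by at most $5a_h2^{i-h}$ if $h<H$, and does not change otherwise. Hence
$$
\frac1{|F|}\sum_{o\in F}\En_F(f_o)\le C\sum_{h<H}a_h^p\sum_{i\le h}2^{(i-h)p+(h-\max\{i,0\})D}\le C\sum_{h<H}a_h^pw_h=CW_H^{1-p}.
$$
Now let $\tilde f_o=\min\{f_o,(1-\dist_F(o,\cdot)/M)_+\}$. Its support has $|i|\le M$ and $T_o<2^H$, so \eqref{eq:pairs} gives $\sum_o|\supp\tilde f_o|\le CM2^{HD}|F|$. Moreover, $\En_F(\tilde f_o)\le\En_F(f_o)+CM^{-p}|\supp\tilde f_o|$. Bounding the capacity by the degree when $|\supp\tilde f_o|>N$, we obtain
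$$
\frac1{|F|}\sum_{o\in F}\capa_N(F,o)\le C\left(W_H^{1-p}+2^{HD}M^{1-p}+2^{HD}M/N\right).
$$
Choosing $H$, then $M$, then $N$ large proves (P).
\end{proof}

\subsection{Transient Behavior}

The proof of Theorem~\ref{thm:trans} works with random paths, which we call bundles. We first show that every bundle can be localized to a regular one, which visits few vertices with high probability. We then split a bundle into many smaller ones, and join a regular bundle to a smaller one by a small subgraph of low resistance. Iterating produces a tree of bundles, and the union of the joining subgraphs satisfies (T).

\paragraph{Parameters.}
Fix $1<p<Q$. Since $Q/(Q-1)<p'$, we can choose $t$ and $\delta>0$ with $Q/(Q-1)<t-\delta<t<p'$. Put
$$
\Lambda=\frac{(2Q+3)p'+1}{p'-t},\qquad\kappa=\frac1{16t\Lambda},\qquad\epsilon=\frac{\delta\kappa}{16}.
$$
Now choose $q\in(1,Q)$ and an Ahlfors $D$-regular metric $d$ with $Q\le D\le Q+1$. We take $q$ and $D$ so close to $Q$ that $s=q/(q-1)$ satisfies
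\begin{equation}\label{eq:param}
s\le t-\delta,\qquad (D-1)(s-1)-1\le\epsilon.
\end{equation}
We work in the filling of $(Z,d)$. In this subsection, $c$ and $C$ denote positive constants that depend only on these choices.

\paragraph{Combinatorial modulus.}
Call a horizontal path \emph{$j$-long} if its endpoints are at distance at least $r_j$. The $q$-modulus of a family of paths is the infimum of $\sum_v\rho(v)^q$ over all $\rho\ge0$ whose sum over the vertices of each path is at least one. Let $M_q(k)$ be the supremum, over $j\ge0$ and $z\in Z$, of the $q$-modulus of the $j$-long paths in $V_{j+k}\cap B(z,100r_j)$. It is finite by (F2). We use the following part of the theorem that $Q$ is the critical exponent of combinatorial modulus.

\begin{theorem}[Carrasco Piaggio \cite{Car}; see also \cite{Mur}]\label{thm:car}
If $Z$ is compact and Ahlfors regular and $1<q<Q$, then $\limsup_{k\to\infty}M_q(k)>0$.
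\end{theorem}

These references use other constants for the nets and the adjacency, and consider paths from a ball to the complement of its double. To pass to our version, stop such a path when it leaves the doubled ball, and send its points to nearest points of a net $V_K$ that is coarser by a fixed factor. This map has bounded multiplicity, and it produces $j$-long paths with $r_j$ about one tenth of the radius. Pulling back $\rho$ shows that their modulus is at most a constant times ours.

By the minimax theorem, a nonempty finite family of paths with $q$-modulus $M$ satisfies
\begin{equation}\label{eq:dual}
\min_P\sum_vP(v\in\gamma)^s=M^{-1/(q-1)},
\end{equation}
where $P$ ranges over the laws of a random path $\gamma$ from the family. Indeed, $M^{-1/q}$ is the maximum over $\|\rho\|_q\le1$ of $\min_P\sum_v\rho(v)P(v\in\gamma)$.

There are arbitrarily large $k$ with $M_q(k)\ge c\max_{k'\le k}M_q(k')>0$. If $M_q$ is bounded this follows from Theorem~\ref{thm:car}, and otherwise we take the times of its records. Fix such a $k$, to be taken large at the end, and put
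$$I_*=\Big(\max_{k'\le k}M_q(k')\Big)^{-1/(q-1)}.$$
By \eqref{eq:dual}, there are $j_0\ge0$ and a random $j_0$-long path $\gamma_0$ in $V_K$, where $K=j_0+k$, that stays in a fixed ball of radius $100r_{j_0}$ and has $\sum_vP(v\in\gamma_0)^s\le CI_*$. We realize $\gamma_0$ on a finite probability space $(\Omega,P)$ whose points all have positive mass.

\begin{defn}
A \emph{bundle} $\gamma$ of level $j\in\{j_0,\dots,K\}$ consists of a nonempty event $A_\gamma\subset\Omega$ and $j$-long paths $\gamma(\omega)$ in $V_K$, for $\omega\in A_\gamma$, all contained in one ball of radius $100r_j$. Write $P_\gamma=P(\,\cdot\mid A_\gamma)$. A bundle $\beta$ of level at least $j$ is a \emph{sub-bundle of $\gamma$ of cost $\ell$} if $A_\beta\subset A_\gamma$, $P_\gamma(A_\beta)\ge2^{-\ell}$, and each $\beta(\omega)$ is a subpath of $\gamma(\omega)$.
\end{defn}

Costs add when we pass to successive sub-bundles. Say that a path \emph{passes below} $v$ if it contains a descendant of $v$. Define
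$$
\eta_\gamma(v)=P_\gamma(\gamma\text{ passes below }v),\qquad
m_\gamma(Y)=\sum_{v\in V_K\cap Y}\eta_\gamma(v)^s\quad(Y\subset Z),
$$
and let
$$
I(\gamma)=m_\gamma(Z),\qquad\Phi(\gamma)=\log_2\big(I(\gamma)/I_*\big).
$$
By \eqref{eq:dual} and the choice of $\gamma_0$,
\begin{equation}\label{eq:pot}
\Phi(\gamma)\ge0\text{ for every bundle }\gamma,\qquad\Phi(\gamma_0)\le C.
\end{equation}

We localize bundles as follows. For a vertex $v$, consider the annuli
$$
R_1(v)=\{z:10r_v\le d(v,z)\le25r_v\},\qquad R_2(v)=\{z:75r_v\le d(v,z)\le90r_v\}.
$$
Let $\gamma$ have level $j$, and suppose that $j+8\le|v|\le K$ and $\eta_\gamma(v)>0$. A $j$-long path passing below $v$ has a vertex within $2r_v$ of $v$ and an endpoint at distance at least $128r_v$ from $v$. Its steps have length at most $5r_v$, so it has a $|v|$-long subpath inside $R_i(v)$, for $i=1,2$. Condition on passing below $v$ and keep this subpath. This gives a sub-bundle $\gamma[v,i]$ of level $|v|$ and cost $-\log_2\eta_\gamma(v)$, with
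\begin{equation}\label{eq:local}
I(\gamma[v,i])\le\eta_\gamma(v)^{-s}\,m_\gamma(R_i(v)).
\end{equation}

\begin{lemma}\label{lem:forks}
For $\theta>0$, at most $CI(\gamma)/\theta$ vertices $v$ with $|v|\le K$ satisfy both $m_\gamma(R_1(v))\ge\theta$ and $m_\gamma(R_2(v))\ge\theta$.
\end{lemma}

\begin{proof}
Call a vertex heavy if its descendants in $V_K$ have $m_\gamma$-mass at least $c\theta$. If $c$ is small enough, (F2) shows that for each $v$ in the statement, both annuli contain a point of $V_K$ whose ancestor at level $i=|v|$ is heavy. These two ancestors lie in $B(v,92r_i)$ and are at least $46r_i$ apart.

The heavy vertices with no heavy child have disjoint sets of descendants. Their locations therefore form a set $Y\subset Z$ with $|Y|\le CI(\gamma)/\theta$. Every heavy vertex of level $i$ is within $2r_i$ of $Y$. Choose nested maximal $2^{-i}$-separated subsets $Y_i\subset Y$, for $i\in\mathbb Z$. For $v$ as above, $B(v,95r_i)$ contains two distinct points of $Y_i$. Their distance is less than $2^8r_i$, so one of them is not in $Y_{i-8}$. Charge $v$ to that point. A point of $Y$ belongs to $Y_i\setminus Y_{i-8}$ for at most eight values of $i$, and by (F2) it is charged at most $C$ times for each of them.
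\end{proof}

Let $\ell_*$ be a cutoff that will be chosen before $k$. Call a bundle $\gamma$ of level $j$ \emph{regular} if
\begin{equation}\label{eq:regular}
\#\{v:j\le|v|\le K,\ \eta_\gamma(v)\ge2^{-\ell}\}\le C_02^{t\ell}\qquad\text{for all }0\le\ell\le\ell_*.
\end{equation}
The constant $C_0$ is fixed in the next proof, and does not depend on $\ell_*$ or $k$.

\begin{lemma}\label{lem:reg}
Every bundle $\gamma$ has a regular sub-bundle $\beta$ of some cost $z\ge0$ with $\Phi(\beta)\le\Phi(\gamma)-\delta z$. Their levels differ by at most $(C_02^{t\ell_*}+1)\Phi(\gamma)$.
\end{lemma}

\begin{proof}
Suppose that $\gamma$ has level $j$ and that \eqref{eq:regular} fails at $\ell$. From the set in \eqref{eq:regular}, select $M=\lfloor C_02^{t\ell}\rfloor+1$ vertices with the smallest levels. That set contains the parent of each of its elements of level greater than $j$, so the selected vertices have level at most $j+M$. At most $C$ of them have level less than $j+8$.

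Apply Lemma~\ref{lem:forks} with $\theta=CI(\gamma)/M$, so that it excludes at most $M/2$ vertices. If $C_0$ is large, there remain a selected $v$ with $|v|\ge j+8$ and an $i\in\{1,2\}$ with $m_\gamma(R_i(v))<\theta$. By \eqref{eq:local} and \eqref{eq:param},
$$
I(\gamma[v,i])\le\frac{C2^{s\ell}}{C_02^{t\ell}}\,I(\gamma)\le2^{-\delta\ell-1}I(\gamma),
$$
again for $C_0$ large. So an irregular bundle has a sub-bundle of cost $\ell$ for which $\Phi$ is smaller by at least $\delta\ell+1$. Repeat this step. Since $\Phi\ge0$, we reach a regular bundle after at most $\Phi(\gamma)$ steps.
\end{proof}

\begin{lemma}\label{lem:branch}
There is a constant $L_0$ such that the following holds for all even $L\ge L_0$. Every bundle $\gamma$ of level $j\le K-L$ has $2^{L/2}$ sub-bundles $\beta$ of level $j+L$ and cost $DL$, each with $\Phi(\beta)\le\Phi(\gamma)+2\epsilon L$. Paths from different sub-bundles are at distance at least $50r_{j+L}$.
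\end{lemma}

\begin{proof}
At most $C2^{LD}$ vertices $v\in V_{j+L}$ have $\eta_\gamma(v)>0$. By (F1), a $j$-long path passes below at least $(2^L-4)/5\ge2^L/8$ of them. Together with (F2), this gives
$$
\sum_{v\in V_{j+L}}\eta_\gamma(v)\ge2^L/8,\qquad\sum_{v\in V_{j+L}}m_\gamma(R_1(v))\le CI(\gamma).
$$
For suitable constants, the vertices violating any one of the two conditions
$$
\eta_\gamma(v)\ge c2^{-L(D-1)},\qquad m_\gamma(R_1(v))\le C2^{-L}\eta_\gamma(v)I(\gamma)
$$
contribute at most $2^L/32$ to the first sum. Since $\eta_\gamma\le1$, at least $2^L/16$ vertices satisfy both. For large $L$, (F2) lets us choose $2^{L/2}$ of these that are $100r_{j+L}$-separated. The corresponding bundles $\gamma[v,1]$ have cost $L(D-1)+C\le DL$. By \eqref{eq:local} and \eqref{eq:param},
\[
I(\gamma[v,1])\le C2^{-L}\eta_\gamma(v)^{1-s}I(\gamma)\le C2^{\epsilon L}I(\gamma)\le2^{2\epsilon L}I(\gamma).\qedhere
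\]
\end{proof}

We next attach probability measures to the paths of a bundle $\gamma$ of level $j$. Given $\omega\in A_\gamma$, let $\alpha$ be uniform on $[0,r_j]$. The \emph{marked point} $x$ is the first vertex of $\gamma(\omega)$ at distance at least $\alpha$ from its starting point. The overshoot is at most $5r_K$, so (F1) gives
\begin{equation}\label{eq:spread}
P(\pi_ix=v\mid\omega)\le9r_i/r_j\qquad\text{for all }i\le K,\ v\in V_i.
\end{equation}
Let $\mu^\omega_{\gamma,h}$ be the law of $\pi_{j+h}x$ given $\omega$. Its atoms have mass at most $9\cdot2^{-h}$.

\begin{lemma}\label{lem:link}
Let $\gamma$ be a regular bundle of level $j$, let $\beta$ be a sub-bundle of cost $\ell$ and level $j'$, and let $h\ge0$ be an integer. Assume that $\ell_*$ is large enough in terms of $h+\ell$, and that $K-j'$ is large enough in terms of $h$ and $\ell_*$. Then there are a connected subgraph $G$ with $|G|\le C2^{t\Lambda(h+\ell)}$ and an event $A\subset A_\beta$ with $P_\beta(A)\ge1-2^{-h-2}$, such that the following holds for every $\omega\in A$. The measures $\mu^\omega_{\beta,h}$ and $\mu^\omega_{\gamma,h+1}$ are supported in $G$, and every function $f$ on $G$ satisfies
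$$
\big|\mu^\omega_{\beta,h}(f)-\mu^\omega_{\gamma,h+1}(f)\big|\le C2^{-ch}\En_G(f)^{1/p}.
$$
\end{lemma}

\begin{proof}
\emph{The event.} Under $P_\beta$, let $x$ and $y$ be the marked points of $\beta$ and $\gamma$, chosen independently given $\omega$. Put $U=\pi_{j'+h}x$ and $W=\pi_{j+h+1}y$. Let $\lambda_\omega$ be the law of $(U,W)$ given $\omega$, and let $\lambda$ be its unconditional law. The set $T$ of possible values of $U$ and $W$ has at most $C2^{Dh}$ elements. Put
$$\Theta=2^{h+3}|T|^2\le C2^{(2Q+3)h}.$$
Let $A$ consist of those $\omega\in A_\beta$ such that
\begin{enumerate}[label=(\roman*)]
\item $\lambda_\omega(u,w)\le\Theta\lambda(u,w)$ for all $u,w\in T$;
\item every $v\in T$ below which $\gamma(\omega)$ passes has $\eta_\gamma(v)\ge2^{-\ell}/\Theta$.
\end{enumerate}
By Markov's inequality, (i) fails with probability at most $|T|^2/\Theta$. Since $P_\beta\le2^\ell P_\gamma$, (ii) fails with probability at most $|T|/\Theta$. Thus $P_\beta(A)\ge1-2^{-h-2}$.

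\emph{The graph.} Let $a=\Lambda(h+\ell)+C$, with $C$ chosen so that $2^{-a}\le2^{-\ell}/\Theta$. We require $\ell_*\ge a$. Define
$$
S=\{v:j\le|v|\le K,\ \eta_\gamma(v)\ge2^{-a}\}\cup\{v\in V_j:\eta_\gamma(v)>0\}.
$$
By regularity, $|S|\le C2^{ta}$. The set $S$ contains the parent of each of its elements of level greater than $j$. Its levels are therefore at most $j+|S|$, which is less than $K$ by assumption. Let $G$ be the subgraph induced by the vertices within graph distance $10$ of $S$, so that $|G|\le C2^{ta}$. The points of $S\cap V_j$ are within $204r_j$ of each other, so their ancestors at level $\max\{j-8,0\}$ are pairwise equal or adjacent. Hence $G$ is connected.

Let $\zeta$ be any path of the bundle $\gamma$. For $v\in\zeta$, let $\hat v$ be the first of $\pi_jv,\pi_{j+1}v,\dots,v$ that is not in $S$. Its parent is in $S$. We claim that any two such vertices $\hat u,\hat v$ are joined by a path in $G\setminus S$ made of ancestors, of level greater than $j$, of vertices of $\zeta$. It suffices to treat consecutive $u,v\in\zeta$ with $|\hat u|\le|\hat v|$. For $|\hat u|\le i\le|\hat v|$, the vertex $\pi_iu$ is outside $S$. It is equal or adjacent to $\pi_iv\in S\cup\{\hat v\}$, so it lies in $G$. Following these vertices and then stepping to $\hat v$ proves the claim.

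\emph{The current.} Fix $\omega\in A$. Let $P^*$ be the law of a triple $(\omega',x,y)$ with density $\lambda_\omega(U,W)/\lambda(U,W)$ relative to its law under $P_\beta$. By (i), this density is at most $\Theta$. Under $P^*$, the pair $(U,W)$ has law $\lambda_\omega$. By (ii), $U,W\in S$, which proves the assertion about supports.

Both $x$ and $y$ lie on $\gamma(\omega')$. Join $U$ to $\hat x$ through ancestors of $x$, then $\hat x$ to $\hat y$ as in the claim, and finally $\hat y$ to $W$ through ancestors of $y$. This gives a random walk from $U$ to $W$ in $G$, made of three pieces. Let $\psi_1(v),\psi_2(v),\psi_3(v)$ be the probabilities that the respective pieces visit $v$.

If the middle piece visits $v$, then $\eta_\gamma(v)<2^{-a}$ and $\gamma(\omega')$ passes below $v$. Hence $\psi_2(v)\le\Theta2^{\ell-a}$, and the choice of $\Lambda$ gives
$$
\sum_v\psi_2(v)^{p'}\le C2^{ta}\big(\Theta2^{\ell-a}\big)^{p'}\le C2^{-h}.
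$$
The first piece visits at most one vertex of each level $i\ge j'+h$, namely $\pi_ix$. Applying \eqref{eq:spread} once to the law of $U$, and once together with the bound on the density, we get
$$
\psi_1(v)\le9\min\{2^{-h},\ \Theta2^{-(i-j')}\}\qquad(v\in V_i).
$$
Since $\sum_{v\in V_i}\psi_1(v)\le1$ and $\log_2\Theta\le C(h+1)$, summing over $i$ yields
$$\sum_v\psi_1(v)^{p'}\le C(h+1)2^{-h(p'-1)}.$$
The same estimate holds for $\psi_3$.

Erase the loops of the walk, and let $\psi(e)$ be the probability that the resulting path uses the edge $e$. The degrees are bounded, so $\|\psi\|_{p'}\le C2^{-ch}$. By H\"older's inequality,
\[
\big|E^*[f(U)-f(W)]\big|\le\sum_{uv\in E(G)}\psi(uv)|f(u)-f(v)|\le C2^{-ch}\En_G(f)^{1/p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
We verify (T). Fix an even $L\ge\max\{L_0,s/\epsilon,1/\kappa\}$ and put $b=2^{L/2}$. From now on constants may also depend on $L$. Given $N$, let $n$ be a large even integer.

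\emph{A tree of bundles.} To each node $\sigma$ of the $b$-ary tree with generations $0,\dots,n$, we assign a regular bundle $\gamma_\sigma$ and a sub-bundle $\gamma_\sigma^\circ$. At the root, both are the result of applying Lemma~\ref{lem:reg} to $\gamma_0$.

Given $\gamma_\sigma^\circ$, apply Lemma~\ref{lem:branch} to it, and apply Lemma~\ref{lem:reg} to each of the $b$ resulting bundles. This defines $\gamma_\tau$ for the children $\tau$ of $\sigma$. Let $z_\tau$ be the cost of the last step. Then $\gamma_\tau$ is a sub-bundle of $\gamma_\sigma$ of cost
$$\ell_\tau=1+DL+z_\tau,$$
where the term $1$ accounts for the passage from $\gamma_\sigma$ to $\gamma_\sigma^\circ$. Apply Lemma~\ref{lem:link} to $\gamma_\sigma$ and $\gamma_\tau$ for each $0\le h\le n$, obtaining graphs $G_{\tau,h}$ and events $A_{\tau,h}$. Let $\gamma_\tau^\circ$ be $\gamma_\tau$ conditioned on $\bigcap_hA_{\tau,h}$. This event has conditional probability at least $1/2$, so the conditioning has cost $1$ and increases $\Phi$ by at most $s\le\epsilon L$. Consequently,
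$$\Phi(\gamma_\tau)\le\Phi(\gamma_\sigma)+3\epsilon L-\delta z_\tau.$$
By \eqref{eq:pot}, the costs $z_1,\dots,z_n$ along any branch satisfy, for large $n$,
\begin{equation}\label{eq:budget}
z_1+\dots+z_n\le\frac{C+3\epsilon Ln}{\delta}\le\frac{\kappa Ln}4.
\end{equation}
All costs and all values of $\Phi$ in the construction are thus at most $Cn$, whatever $\ell_*$ and $k$ are. We can therefore choose $\ell_*$ in terms of $n$. All levels are then at most $j_0+C(n,\ell_*)$, so every application of Lemmas~\ref{lem:branch} and~\ref{lem:link} is legitimate once $k$ is large enough.

\emph{A good generation.} Along a branch, say that generation $i\ge1$ \emph{spoils} generation $g\ge i$ if $z_i>\kappa L(g-i+1)$. Generation $i$ spoils at most $z_i/(\kappa L)$ generations. By \eqref{eq:budget}, at most $n/4$ generations are spoiled on each branch. Averaging over branches, we find $g\in(n/2,n]$ that is unspoiled for at least $b^g/2$ nodes of generation $g$. Call these nodes \emph{tips}.

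Let $\sigma$ be an ancestor of a tip in generation $g-h$, where $0\le h<g$, and write $G_\sigma=G_{\sigma,h}$. Since $z_\sigma\le\kappa L(h+1)$ and $\kappa L\ge1$,
\begin{equation}\label{eq:volume}
|G_\sigma|\le C2^{t\Lambda(1+\kappa L)h}\le C2^{Lh/8}=Cb^{h/4}.
\end{equation}
Let $F$ be the union of all these graphs.

\emph{Capacity.} Fix a tip $\tau$, with ancestors $\tau=\sigma_0,\sigma_1,\dots,\sigma_g$, and fix $\omega\in A_{\gamma_\tau^\circ}$. The events are nested along the branch, so $\omega\in A_{\sigma_h,h}$ for every $h<g$. Put $\mu_h=\mu^\omega_{\gamma_{\sigma_h},h}$, and choose a vertex $o_\tau$ in the support of $\mu_0$.

Let $0\le f\le1$ be a function on $F$ with $f(o_\tau)=1$ and $|\supp f|\le N$. Then $\mu_g(f)\le9N2^{-n/2}\le1/2$ for large $n$. The graph $G_\tau$ is connected and has bounded size, so $|f(o_\tau)-\mu_0(f)|\le C\En_F(f)^{1/p}$. Lemma~\ref{lem:link} now gives
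$$
\frac12\le|f(o_\tau)-\mu_0(f)|+\sum_{h<g}|\mu_h(f)-\mu_{h+1}(f)|\le C\En_F(f)^{1/p}.
$$
Thus $\capa_N(F,o_\tau)\ge c$, with $c$ independent of $N$.

\emph{Volume.} Let $O$ be the set of all $o_\tau$. Suppose that the last common ancestor of two distinct tips carries a bundle of level $j$. By Lemma~\ref{lem:branch}, their paths are at least $50r_{j+L}$ apart, while each $o_\tau$ is within $2r_{j+L}$ of its path. So distinct tips give distinct vertices, and $|F|\ge|O|\ge b^g/2$.

Along the ancestry of a tip $\tau$, the connected graphs $G_{\sigma_{h-1}}$ and $G_{\sigma_h}$ both contain the support of $\mu_h$. By \eqref{eq:volume}, every vertex of $G_{\sigma_h}$ is therefore within distance $Cb^{h/4}$ of $o_\tau$ in $F$. Generation $g-h$ has $b^{g-h}$ nodes, so
$$
\sum_{v\in F}\dist_F(v,O)\le C\sum_{h<g}b^{g-h}b^{h/2}\le Cb^g\le C|F|.
$$
This proves (T), and Lemma~\ref{lem:reduce} finishes the proof.
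\end{proof}

\subsection{Explicit Characterizations}

\begin{proof}[Proof of Proposition~\ref{prop:crit}]
Take $p=Q$, and an Ahlfors $Q$-regular metric on the boundary with its measure $\nu$. Bonk and Kleiner \cite{BK} proved that the boundary of a hyperbolic group, with a metric attaining a conformal dimension $Q>1$, is a Loewner space. By Heinonen and Koskela \cite{HK}, it is then quasiconvex and satisfies a $Q$-Poincar\'e inequality. After a bi-Lipschitz change we may assume that $d$ is geodesic, with diameter less than one. The inequality says that, for some $\lambda\ge1$, every ball $B$ and Lipschitz function $u$ satisfy
\begin{equation}\label{eq:PI}
\frac1{\nu(B)}\int_B|u-u_B|\,d\nu\le C\left(\int_{\lambda B}(\operatorname{Lip}u)^Q\,d\nu\right)^{1/Q}.
\end{equation}
Here $u_B$ is the mean of $u$ on $B$, and $\operatorname{Lip}u$ is its pointwise Lipschitz constant.

We verify (T) for the subgraph $F$ induced by $V_0\cup\dots\cup V_n$, with $O=V_n$. A vertex of $V_i$ is within distance $n-i+1$ of $V_n$, and $|V_i|$ is comparable to $2^{iQ}$. This gives the required bound on the distances.

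Let $o\in V_n$, and let $0\le f\le1$ satisfy $f(o)=1$ and $|\supp f|\le N$. Write $\En=\En_F(f)$. Put $u_i=\sum_{v\in V_{n-i}}f(v)\varphi_v$, where $\{\varphi_v:v\in V_{n-i}\}$ is a partition of unity by $C/r_v$-Lipschitz functions supported in $B(v,2r_v)$. By (F2),
\begin{equation}\label{eq:vertical}
\int_Z|u_i-u_{i+1}|^Q\,d\nu\le Cr_{n-i}^Q\En.
\end{equation}
Likewise, the integral of $(\operatorname{Lip}u_i)^Q$ over a set is at most $C$ times the energy of the horizontal edges of level $n-i$ whose endpoints are within $10r_{n-i}$ of that set.

Let $\theta=1+1/(20\lambda)$ and $\rho_h=\theta^hr_n$, and let $H$ be the largest integer with $\rho_H\le\frac12\operatorname{diam}Z$. For $0\le h\le H$, choose points $z_h$ with $d(o,z_h)=\rho_h$ along one geodesic from $o$. The balls $B_h=B(z_h,\rho_h/(10\lambda))$ satisfy $B_{h+1}\subset2B_h$. Put $i_h=\lfloor\frac h2\log_2\theta\rfloor$, so that $r_{n-i}\le\theta^{-h/2}\rho_h$ for $i\le i_h$. Define
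$$
a_{h,i}=(u_i)_{B_h},\qquad a_h=\frac1{i_h+1}\sum_{i=0}^{i_h}a_{h,i}.
$$
Let $\En_{h,i}$ be the energy of the horizontal edges of level $n-i$ with endpoints in $B(z_h,\rho_h/2)$, and let $\En_h=\sum_i\En_{h,i}$. These balls have bounded overlap, so $\sum_h\En_h\le C\En$.

For $h$ at least a constant $h_0$ and $i\le i_h$, inequality \eqref{eq:PI} on $2B_h$ gives $|a_{h+1,i}-a_{h,i}|\le C\En_{h,i}^{1/Q}$. By \eqref{eq:vertical}, we also have $|a_{h,i}-a_{h,i'}|\le C\theta^{-h/2}\En^{1/Q}$ for $i,i'\le i_h$. Averaging over $i$ and using concavity,
$$
|a_{h+1}-a_h|\le C(\En_h/h)^{1/Q}+C\theta^{-h/2}\En^{1/Q}.
$$
Since $Q<2$, the series $\sum_hh^{-1/(Q-1)}$ converges. H\"older's inequality therefore gives $|a_H-a_{h_0}|\le C\En^{1/Q}$.

The number $a_{h_0}$ is an average of values of $f$ at vertices within bounded distance of $o$ in $F$, so $|1-a_{h_0}|\le C\En^{1/Q}$. Finally, $a_H\le CN\theta^{-HQ/2}\le1/2$ once $n$ is large in terms of $N$. Hence $\En\ge c$, which proves (T).
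\end{proof}

\end{document}
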